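# Rigidity and sharp stability of the W-entropy along Wasserstein geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Li and Wang proved a W-entropy formula and a rigidity theorem for smooth $L^q$-Wasserstein geodesics on manifolds of bounded geometry. We prove monotonicity and rigidity for finite-entropy $L^q$-Wasserstein geodesics on every RCD(0,N) space, for all $1<q<\infty$. If the density is positive almost everywhere and the entropy production vanishes at one time, then the space is a cone and the geodesic is a dilation of an arbitrary profile. We also prove a quantitative form of this rigidity with optimal exponent. On complete manifolds we prove the exact formula without bounded geometry or smoothness of the geodesic.

## 1. Introduction

Fix $1<q<\infty$ and $p=q/(q-1)$. Let $(X,d,m)$ be an RCD(0,N) space with $1\le N<\infty$, full support and more than one point. The mass $m(X)$ may be infinite. Complete $n$-manifolds with $\mathrm{Ric}\ge0$ are examples, with $N=n$.

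Let $(\mu_t)_{0\le t\le T}$ be a constant-speed geodesic in $(\mathcal P_q(X),W_q)$. We say it has *finite entropy* if $\mu_t=\rho_tm$ with $\rho_t\log\rho_t\in L^1(m)$ for $0<t<T$. The endpoints may be singular. Put
$$
E(t)=\int\rho_t\log\rho_t\,dm,\qquad H(t)=E(t)+N\log t,
$$
$$
\mathcal W(t)=\frac{d^+}{dt}\big(tH(t)\big),\qquad \delta(t)=\mathcal W(t)-H(t)=tH'_+(t).
$$
Up to an additive constant, $\mathcal W$ is the W-entropy of [LLW]. We write $\underline D\mathcal W$ for its lower right Dini derivative.

Let $\pi$ be an optimal measure on geodesics $\gamma:[0,T]\to X$ that represents $(\mu_t)$. Let $V_t=|\nabla\phi_t|^{p-2}\nabla\phi_t$ be the velocity field, where $\phi_t$ is the Kantorovich potential (Section 2). We write $d_o=d(o,\cdot)$ and
$$
\Theta_o(r)=r^{-N}m(B(o,r)).
$$

### Previous results

Lott [Lo] proved the convexity of $tE+nt\log t$ for $q=2$ on manifolds with $\mathrm{Ric}\geq0$. S. Li and X.-D. Li [LL] found the W-entropy formula and a rigidity theorem for $q=2$. Lei, Li and Wang [LLW, Theorem 1.2] extended both to all $q$. These formulas and rigidity theorems assume bounded geometry, a smooth solution of the geodesic equations, and growth conditions.

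X.-D. Li [Li, Theorem 2.5] treated Rényi entropies for $q=2$ on weighted manifolds with bounded Bakry–Émery Ricci tensor, again for smooth geodesics with growth conditions. He asked whether these results, and in particular rigidity, extend to RCD spaces [Li, Problem 5.2(i)]. Such an extension is known for the W-entropy of the *heat flow* [KL, Br]. For the related equality problem in the Brunn–Minkowski inequality on smooth manifolds, see [Fa].

Monotonicity alone follows from displacement convexity whenever the latter is available. This is the case on manifolds [CMS, Ke], on RCD spaces when $q=2$ [EKS], and on RCD spaces of finite mass [ACCMS, De]. The finite-mass restriction in [ACCMS], also discussed in [NRV], excludes every cone.

### Results

An *$N$-cone* is a Euclidean metric cone with a measure of the form $r^{N-1}dr\otimes m_Y$, where $Y$ is the cross-section.

**Theorem A (monotonicity and rigidity).** Along every finite-entropy $W_q$-geodesic in an RCD(0,N) space, $\mathcal W$ is nondecreasing and
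$$
0\le\delta(t)\le\sqrt{Nt\,\underline D\mathcal W(t)}\qquad(0<t<T).\tag{1.1}
$$
Fix $t\in(0,T)$ and suppose that $\rho_t>0$ $m$-a.e. The following are equivalent:

1. $\underline D\mathcal W(t)=0$.
2. $\delta(t)=0$.
3. $X$ is an $N$-cone with a vertex $o$, $\mu_0$ is the Dirac mass at $o$, and each $\mu_s$ is the image of $\mu_t$ under the dilation by $s/t$ about $o$.

If $X$ is an $N$-dimensional Riemannian manifold with its volume measure, these conditions force $X=\mathbb R^N$.

**Theorem B (stability).** In the same setting, let $L\ge2$ and $0<t\le(1-1/L)T$. Let $\gamma\in\operatorname{supp}\pi$ have $R:=d(\gamma_0,\gamma_t)>0$, and put $\Omega=B(\gamma_t,8LR)$. Instead of global positivity, assume that $\rho_t\ge 1/(L\,m(\Omega))$ a.e. on $\Omega$. Then there is $o\in\operatorname{supp}\mu_0\cap B(\gamma_t,3R)$ such that
$$
1-\frac{\Theta_o(LR)}{\Theta_o(R/L)}
+\frac1{R\,m(\Omega)}\int_{\{R/L\le d_o\le LR\}}|tV_t-d_o\nabla d_o|\,dm
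\le C\delta(t)\le C\sqrt{Nt\,\underline D\mathcal W(t)},
$$
where $C=C(N,q,L)$. For every $q$ and every $N>2$, the square root cannot be replaced by a higher power.

**Theorem C (exact formula).** Let $M^n$ be any complete connected Riemannian manifold, with $m=\mathrm{vol}$ and $N=n$. Let $(\mu_t)$ be a finite-entropy $W_q$-geodesic. Assume that $t\mapsto\int\mathrm{Ric}(V_t,V_t)^-d\mu_t$ is locally integrable on $(0,T)$, which is automatic if $\mathrm{Ric}\ge0$. Then $\mathcal W$ is locally absolutely continuous, and for a.e. $t$,
$$
\mathcal W'(t)=t\int\Big(\operatorname{tr}\big[(\nabla V_t-t^{-1}\mathrm{Id})^2\big]+\mathrm{Ric}(V_t,V_t)\Big)d\mu_t.\tag{1.2}
$$
Here $\nabla V_t$ is the approximate derivative, and the trace is nonnegative. Where $V_t\ne0$, the trace equals the term $\big||\nabla\phi|^{p-2}\nabla^2\phi-a/t\big|_A^2$ of [LLW].

Theorem A and its Rényi version (Section 7) answer the part of Li's problem that concerns monotonicity and rigidity of the W-entropy on RCD(0,N) spaces. To my knowledge, Theorem B is new even for smooth manifolds and $q=2$.

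Theorem A also corrects the equality case in [LL, LLW, Li]. Those statements identify the density with a specific Gaussian-type profile, but every profile gives equality. Section 7 shows that positivity of $\rho_t$ cannot be weakened to full support. We do not treat the Langevin deformation of [LLW].

The rigidity proof uses no Hessian or Bochner formula. We show that $\delta$ controls the deficit in the Laplacian comparison inequality for the $p$-Laplacian of $\phi_t$. We then apply a quantitative strong comparison principle to $\phi_t$ and a power of a distance function that touches it from above.

## 2. Preliminaries

Geodesics are minimizing and have constant speed. We write $(u)_B$ for the mean of $u$ over $B$. We use the following known facts about RCD(0,N) spaces.

**(F1)** $X$ is proper and geodesic, and each $\Theta_x$ is nonincreasing. The points at fraction $\lambda$ along geodesics from a point to a Borel set $A$ form a set of measure at least $\lambda^Nm(A)$ [Vi, Chapter 30]. Moreover, $X$ is non-branching: geodesics that agree on an interval agree on their common domain [De].

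**(F2)** Gradients of Lipschitz functions take values in a measurable field of finite-dimensional Hilbert spaces and obey the usual calculus rules. Almost everywhere, $|\nabla u|$ equals the pointwise Lipschitz constant $\operatorname{lip}u$ [Ch, Gi]. For a ball $B$ of radius $r$, the Poincaré inequality [Ra] reads
$$
\int_B|u-(u)_B|\,dm\le C_Nr\int_{2B}|\nabla u|\,dm.
$$
Consequently [HK], there is $\kappa=\kappa(N)>1$ such that Lipschitz functions supported in $B$ satisfy the Sobolev inequality $(|u|^{2\kappa})_B^{1/\kappa}\le C_N(u^2+r^2|\nabla u|^2)_B$.

**(F3)** For compactly supported Lipschitz $\eta\ge0$, we have $\int(N\eta+\langle d_o\nabla d_o,\nabla\eta\rangle)\,dm\ge0$ [Gi].

**(F4)** Let $N>1$ and let $u$ be 1-Lipschitz. A *$u$-segment* is a nontrivial geodesic arc along which $u$ increases at unit rate. Up to a null set, the union $\mathcal T$ of all $u$-segments is measurably partitioned into $u$-segments $X_\alpha$. Two points of $\bigcup X_\alpha$ with $|u(x)-u(y)|=d(x,y)$ lie in the same $X_\alpha$. Moreover,
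$$
m|_{\mathcal T}=\int h_\alpha\mathcal H^1|_{X_\alpha}\,d\mathfrak q(\alpha),\qquad h_\alpha^{1/(N-1)}\text{ concave}.
$$
This holds for infinite $m$ [CMo, Section 3].

**(F5)** If $\Theta_o$ is constant on $(0,\infty)$, then $X$ is an $N$-cone with vertex $o$ [DG].

**(F6)** Let $\mathbb A$ be a measurable symmetric operator field with $\Lambda^{-1}\le\mathbb A\le\Lambda$. Consider the form $\int\langle\mathbb A\nabla u,\nabla u\rangle dm$, its heat kernel $p_\tau$, and its Dirichlet heat kernel $p^B_\tau$ in $B=B(x,r)\neq X$. There are $C_0$ and $\theta\in(0,1)$, depending only on $N$ and $\Lambda$, such that almost everywhere
$$
p^B_\tau(y,z)\le p_\tau(y,z)\le \frac{C_0\,e^{-d(y,z)^2/(C_0\tau)}}{m(B(z,\sqrt\tau))},
\qquad
p^B_{\theta r^2}\ge\frac1{C_0\,m(B)}\ \text{ on }B(x,\theta r)^2 .
$$
These bounds follow from doubling and the Poincaré inequality [St, BGK].

### Potentials

The rest of this section holds in any proper non-branching geodesic space. Put
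$$
c_\tau(x,y)=\frac{d(x,y)^q}{q\tau^{q-1}}.
$$
Then $c_{\tau+\sigma}(x,z)\le c_\tau(x,y)+c_\sigma(y,z)$. Equality holds exactly when geodesics from $x$ to $y$ and from $y$ to $z$, of durations $\tau$ and $\sigma$, concatenate to a geodesic.

Let $e_t(\gamma)=\gamma_t$, and let $\ell(\gamma)$ be the speed of $\gamma$. By [Vi, Chapters 5 and 7], there is a probability measure $\pi$ on geodesics such that $(e_t)_\#\pi=\mu_t$ and the endpoint pairs of $\Gamma=\operatorname{supp}\pi$ are $c_T$-cyclically monotone. Hence there is $\phi_0:X\to\mathbb R\cup\{+\infty\}$, finite on $e_0\Gamma$, such that the functions $\phi_t(x)=\inf_y[\phi_0(y)+c_t(y,x)]$ satisfy
$$
\phi_t(x)\le\phi_s(y)+c_{t-s}(y,x)\qquad(0\le s<t\le T),\tag{2.1}
$$
with equality when $(y,x)=(\gamma_s,\gamma_t)$ and $\gamma\in\Gamma$. In particular,
$$
\phi_T(\gamma_T)-c_{T-t}(x,\gamma_T)\le\phi_t(x)\le\phi_0(\gamma_0)+c_t(\gamma_0,x),\tag{2.2}
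$$
with equalities at $x=\gamma_t$.

Since $\phi_0(y)\ge\phi_T(\gamma_T)-c_T(y,\gamma_T)$, the infimum defining $\phi_t(x)$ can be restricted to a bounded set of $y$, locally uniformly on $(0,T)\times X$. Thus $\phi$ is locally Lipschitz there and locally semiconcave in $t$. From (2.2), for $\gamma\in\Gamma$ and $0<t<T$,
$$
(\partial_t\phi_t)(\gamma_t)=-\frac{\ell^q}{p},\qquad
\frac d{ds}\Big|_{s=t}\phi_t(\gamma_s)=\ell^q,\qquad
\operatorname{lip}\phi_t(\gamma_t)=\ell^{q-1}.\tag{2.3}
$$

Suppose two geodesics have cyclically monotone endpoint pairs and meet at an interior time. Exchanging their tails cannot decrease the total endpoint cost, so both concatenations are geodesics. By non-branching, the two geodesics coincide. In particular, **$e_t$ is injective on $\Gamma$ for $0<t<T$.**

## 3. Concavity of the Jacobian

**Proposition 3.1.** Suppose $\mu_t\ll m$ for one $t\in(0,T)$. Then this holds for all such $t$. There are a Borel set $\Gamma_*\subset\Gamma$ of full $\pi$-measure and a Borel function $J:(0,T)\times\Gamma_*\to(0,\infty)$ such that
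$$
m(e_tG)=\int_GJ_t\,d\pi\qquad(0<t<T,\ G\subset\Gamma_*\text{ Borel}),\tag{3.1}
$$
and $t\mapsto J_t(\gamma)^{1/N}$ is concave for each $\gamma\in\Gamma_*$.

By (3.1), $J_t=1/\rho_t(\gamma_t)$ $\pi$-a.e. For finite $m$, the proposition follows from [ACCMS], which builds on Cavalletti–Milman [CMi]. We need infinite $m$, so we give a proof. It uses their two main ideas: signed distances to level sets of $\phi_s$, and an inequality for time derivatives of $\phi$. The approximation in Step 1 follows [CH].

*Proof.* We may assume $N>1$, since the case $N=1$ follows by letting $N\downarrow1$.

**Step 1: a continuous Jacobian.** By injectivity, $m_t(G):=m(e_tG)$ is a Radon measure on $\Gamma$. We claim that
$$
(s/t)^Nm_t\le m_s\le\Big(\frac{T-s}{T-t}\Big)^Nm_t\qquad(0<s<t<T).\tag{3.2}
$$
By time reversal and inner regularity, it suffices to prove the first inequality on a compact set $G$.

Let $(\gamma^i)$ be dense in $G$, and put
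$$
\psi^k(x)=\min_{i\le k}\big[\phi_0(\gamma_0^i)+c_t(\gamma_0^i,x)\big].
$$
The function $\gamma\mapsto\phi_0(\gamma_0)=\phi_t(\gamma_t)-c_t(\gamma_0,\gamma_t)$ is continuous on $\Gamma$. Hence $\psi^k\downarrow\phi_t$ on $e_tG$, uniformly by Dini's theorem.

Let $G_k$ consist of the geodesics $\sigma:[0,t]\to X$ that end in $e_tG$ and start at a point $\gamma_0^i$, $i\le k$, attaining the minimum in $\psi^k(\sigma_t)$. Their endpoint pairs are cyclically monotone, so $e_s$ is injective on $G_k$. Partition $e_tG$ according to the first minimizing index and apply (F1) to each part. This gives
$$
m(e_sG_k)\ge(s/t)^Nm(e_tG).
$$

Any subsequential limit $\sigma$ of geodesics $\sigma^k\in G_k$ satisfies $\sigma_t=\gamma_t$ for some $\gamma\in G$, and $\phi_t(\gamma_t)=\phi_0(\sigma_0)+c_t(\sigma_0,\gamma_t)$. By (2.1), $\sigma$ followed by $\gamma|_{[t,T]}$ is a geodesic, so $\sigma=\gamma|_{[0,t]}$. Thus $e_sG_k$ eventually lies in any given neighborhood of the compact set $e_sG$. This proves (3.2).

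At the given time we have $\pi\ll m_t$. Choose $\Gamma_*$ of full $\pi$-measure on which these two measures are equivalent. By (3.2), they are equivalent there at every interior time. Define $J_t=d(m_t|_{\Gamma_*})/d\pi$ for rational $t$. After removing a null set, (3.2) extends $J$ to a positive locally Lipschitz function of $t$, and gives (3.1) for every $t$.

If $G$ consists of constant geodesics, then $e_tG$ does not depend on $t$. So $J$ is constant in time almost everywhere on $\{\ell=0\}$. It remains to treat $\Gamma_+=\Gamma_*\cap\{\ell>0\}$.

**Step 2: second time derivatives.** For each $x$, semiconcavity shows that $\partial_t^+\phi_t(x)$ is differentiable at a.e. $t$. Let $D\subset(0,T)\times\Gamma_+$ be the Borel set of $(t,\gamma)$ such that this holds at $(t,\gamma_t)$. By Fubini's theorem and $\mu_t\ll m$, it has full $dt\otimes\pi$-measure in $(0,T)\times\Gamma_+$. On $D$, define $\zeta$ by
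$$
(\partial_t^2\phi_t)(\gamma_t)=-(q-1)\ell^q\zeta_t(\gamma).
$$
By (2.2), $-1/t\le\zeta_t\le1/(T-t)$. Hence $1+(t-s)\zeta_t>0$ for every $s\in(0,T)$.

Let $(s,\gamma),(t,\gamma)\in D$ with $s<t$. By (2.1), the function
$$
(s',t')\mapsto c_{t'-s'}(\gamma_s,\gamma_t)+\phi_{s'}(\gamma_s)-\phi_{t'}(\gamma_t)
$$
has a minimum at $(s,t)$. Its Hessian there is
$$
\frac{(q-1)\ell^q}{t-s}\begin{pmatrix}1+(s-t)\zeta_s&-1\\-1&1+(t-s)\zeta_t\end{pmatrix}.
$$
Taking the determinant gives an inequality symmetric in $s$ and $t$:
$$
\big(1+(s-t)\zeta_s\big)\big(1+(t-s)\zeta_t\big)\ge1.\tag{3.3}
$$

**Step 3: the transversal factor.** Fix $s\in(0,T)$ and put
$$
k^s_t=(1+(t-s)\zeta_t)J_t>0.
$$
We claim that, for $\pi$-a.e. $\gamma\in\Gamma_+$, the function $t\mapsto(k^s_t)^{1/(N-1)}$ agrees a.e. with a concave function.

Put $a(\gamma)=\phi_s(\gamma_s)$. Let $u_a$ be the signed distance to $\{\phi_s=a\}$, positive on $\{\phi_s>a\}$. It is 1-Lipschitz. If $a(\gamma)=a$ and $t>s$, then (2.1) shows that every $y$ with $\phi_s(y)\le a$ has $d(y,\gamma_t)\ge(t-s)\ell$. Together with the symmetric argument for $t<s$, this gives
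$$
u_a(\gamma_t)=(t-s)\ell(\gamma).
$$
So $\gamma$ is a $u_a$-segment.

Suppose that $\gamma,\gamma'\in\Gamma_+$ have the same value of $a$, and that $\gamma_t=\gamma'_{t'}$ at interior times. Parametrize both by $u_a$. Following one up to the meeting point and then the other gives a $u_a$-segment. By non-branching, the two curves agree where $u_a=0$. Thus $\gamma_s=\gamma'_s$, so $\gamma=\gamma'$ and $t=t'$. The map
$$
\Psi(t,\gamma)=(a(\gamma),\gamma_t)
$$
is therefore injective on $D$.

For $(t,\gamma)\in D$ and $x=\gamma_t$, (2.1) and (2.3) give $a(\gamma)=\Phi_x(t)$, where
$$
\Phi_x(t)=\phi_t(x)+\frac{t-s}{q-1}\,\partial_t^+\phi_t(x).
$$
At such points, $\Phi_x'(t)=-\ell^q(1+(t-s)\zeta_t)$.

By (3.1), the map $(t,\gamma)\mapsto(t,\gamma_t)$ sends $J_t\,dt\,d\pi$ to $dt\otimes m$ restricted to its image. Apply the one-dimensional area formula to $\Phi_x$ for each $x$. Since $\Psi$ is injective, we obtain
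$$
\Psi_\#\big(\ell^qk^s_t\,dt\,d\pi|_D\big)=(da\otimes m)|_\Sigma,\qquad\Sigma=\Psi(D).
$$
In particular, the law of $a(\gamma)$ on $\Gamma_+$ is absolutely continuous. Disintegrate $\pi|_{\Gamma_+}=\int\pi_a\,da$ along $a(\gamma)$. For a.e. $a$, the section $\Sigma_a$ then satisfies
$$
m|_{\Sigma_a}=\int\gamma_\#\big(\ell^qk^s_t(\gamma)\,dt\big)\,d\pi_a(\gamma).\tag{3.4}
$$

Apply (F4) to $u_a$. By (3.4), for $\pi_a$-a.e. $\gamma$, almost every point of $\gamma$ belongs to $\bigcup X_\alpha$. These points lie in a single $X_{\alpha(\gamma)}$, which then contains the whole open arc by continuity. The map $\gamma\mapsto\alpha(\gamma)$ is injective, because $\gamma_s$ is the unique zero of $u_a$ on $X_{\alpha(\gamma)}$.

Thus (3.4) and (F4) disintegrate $m|_{\Sigma_a}$ over the same partition. Conditional measures are essentially unique up to normalization. Hence $k^s_t(\gamma)=c(\gamma)h_{\alpha(\gamma)}(\gamma_t)$ for a.e. $t$, which proves the claim.

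**Step 4: conclusion.** For a.e. $\gamma\in\Gamma_+$, the claim holds for all rational $s$. Subtracting $k^s$ for two values of $s$ shows that $\zeta$ has a continuous representative in $t$. With this representative, the bounds on $\zeta$ and (3.3) hold for all $s,t$, and $(k^s)^{1/(N-1)}$ is concave for all $s$. Therefore
$$
J_t^{1/N}\le\big(1+(s-t)\zeta_s\big)^{1/N}\Big((k_t^s)^{1/(N-1)}\Big)^{(N-1)/N},
$$
with equality at $t=s$. The right side is a weighted geometric mean of positive concave functions of $t$, so it is concave. Thus $J^{1/N}$ is an infimum of concave functions. ∎

### Proof of monotonicity and (1.1)

We have $E=-\int\log J_t\,d\pi$. The function $j=e^{-E/N}$ is the geometric mean of the functions $J^{1/N}$, so it is positive and concave on $(0,T)$. Hence $H=N\log(t/j)$ is nondecreasing, and $\delta\ge0$.

Differentiating in the sense of measures gives
$$
\mathcal W'=tH''+2H'=\frac tN(H')^2-Nt\frac{j''}{j}\ \ge\ \frac{\delta^2}{Nt}.
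$$
Since $\mathcal W$ and $\delta$ are right-continuous, monotonicity and (1.1) follow. ∎

Define $f_t$, $\mu_t$-a.e., by
$$
f_t(\gamma_t)=N-t\,\partial_t^+\log J_t(\gamma).
$$
Concavity and dominated convergence give
$$
0\le f_t\le\frac{NT}{T-t},\qquad\delta(t)=\int f_t\,d\mu_t.\tag{3.5}
$$

## 4. Three lemmas

In the first two lemmas, $t=1$, $L\geq2$ and $T\ge1+1/L$. Write $\phi=\phi_1$, $V=V_1$ and $f=f_1$.

**Lemma 4.1.** For $\gamma,\gamma'\in\Gamma$,
$$
\ell(\gamma')\le\max\{2\ell(\gamma),\,C_qL\,d(\gamma_1,\gamma_1')\}.
$$
Moreover, $e_1\Gamma=\operatorname{supp}\mu_1$.

*Proof.* Write $\ell,\ell'$ for the two speeds. Cyclical monotonicity between the times $1\pm1/L$ and the triangle inequality give
$$
\Big(\frac{\ell^q+\ell'^q}2\Big)^{1/q}-\frac{\ell+\ell'}2\le\frac L2\,d(\gamma_1,\gamma'_1).
$$
If $\ell'\ge2\ell$, the left side is at least $c_q\ell'$ for some $c_q>0$, by strict convexity and homogeneity. This proves the bound. By Arzelà–Ascoli, $e_1:\Gamma\to X$ is proper. Its image is therefore closed, and so equals $\operatorname{supp}\mu_1$. ∎

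**Lemma 4.2.** Suppose $\rho_1>0$ a.e. on an open set $\Omega$. For every Lipschitz $\eta\ge0$ with compact support in $\Omega$,
$$
\int\big(N\eta+\langle V,\nabla\eta\rangle\big)\,dm\le\int f\eta\,dm.
$$

*Proof.* We first show, by the differentiation argument of [Gi], that
$$
\frac{d^+}{ds}\Big|_{s=1}\eta(\gamma_s)=\langle V,\nabla\eta\rangle(\gamma_1)\qquad\text{for }\pi\text{-a.e. }\gamma.\tag{4.1}
$$
If $\ell=0$, both sides vanish by (2.3). Suppose $\ell>0$. For a.e. $\gamma$ and all rational $b$, (F2) gives $\operatorname{lip}(\phi+b\eta)=|\nabla\phi+b\nabla\eta|$ at $\gamma_1$. By (2.3),
$$
\limsup_{s\downarrow1}\ b\,\frac{\eta(\gamma_s)-\eta(\gamma_1)}{s-1}\le\ell\,\big(|\nabla\phi+b\nabla\eta|-|\nabla\phi|\big)(\gamma_1).
$$
Divide by $|b|$ and let $b\to0$ from each side. Since $\ell=|\nabla\phi|^{p-1}(\gamma_1)$, this gives (4.1).

Let $G=\{\gamma\in\Gamma_*:\gamma_1\in\operatorname{supp}\eta\}$. By (3.1),
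$$
\int_G\eta(\gamma_s)J_s\,d\pi=\int_{e_sG}\eta\,dm\le\int\eta\,dm.
$$
Equality holds at $s=1$, because $\rho_1>0$ a.e. on $\Omega$. So the right derivative of the left side at $s=1$ is nonpositive. By Lemma 4.1 and (3.2), the difference quotients are bounded by a constant times $J_1$, which is integrable on $G$. By (4.1), the derivative equals $\int(\langle V,\nabla\eta\rangle+(N-f)\eta)\,dm$. ∎

Fix $\Lambda\geq1$ and $r>0$, and take $C_0,\theta$ from (F6). For a bounded integrable function $f\ge0$, set
$$
If(x)=\int_0^{r^2}\!\!\int\frac{e^{-d(x,y)^2/(C_0\tau)}}{m(B(y,\sqrt\tau))}f(y)\,dm(y)\,d\tau.
$$
By doubling, the kernel has uniformly bounded integral in each of $x$ and $y$. Hence $If$ is continuous, and
$$
\int If\,dm\le C(N,\Lambda)\,r^2\int f\,dm.\tag{4.2}
$$

**Lemma 4.3.** Let $B=B(x,r)\ne X$, and let $\mathbb A$ be symmetric with $\Lambda^{-1}\le\mathbb A\le\Lambda$ on $B$. Let $v\ge0$ be Lipschitz on $B$. Suppose that
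$$
-\int\langle\mathbb A\nabla v,\nabla\eta\rangle\,dm\le\int f\eta\,dm
$$
for all Lipschitz $\eta\ge0$ compactly supported in $B$. Then
$$
(v)_{B(x,\theta r)}\le C(N,\Lambda)\big(v(x)+If(x)\big).
$$

*Proof.* Extend $\mathbb A$ by the identity outside $B$. Let $P^B_\tau$ be the Dirichlet semigroup, and put
$$
U_\tau=P^B_\tau v-\int_0^\tau P^B_\sigma f\,d\sigma.
$$
Then $\partial_\tau U=\operatorname{div}(\mathbb A\nabla U)-f$. Since $v\ge0$, we have $(U_\tau-v)_+\in W^{1,2}_0(B)$. Testing this equation and the hypothesis with $(U_\tau-v)_+$ gives
$$
\frac12\frac d{d\tau}\int_B(U_\tau-v)_+^2\,dm\le-\int_B\langle\mathbb A\nabla(U_\tau-v),\nabla(U_\tau-v)_+\rangle\,dm\le0.
$$
As $U_0=v$, it follows that $U_\tau\le v$. Take $\tau=\theta r^2$ and apply (F6). We get $(v)_{B(x,\theta r)}\le C(v(y)+If(y))$ for a.e. $y\in B(x,\theta r)$. Now let $y\to x$. ∎

The function $If$ depends on $\mathbb A$ only through $\Lambda$. This matters below, where $\mathbb A$ depends on a point chosen using $If$.

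## 5. Rigidity and stability

By rescaling time, distance and measure, we may assume that
$$
t=1,\quad T\ge1+1/L,\quad\ell(\gamma)=1,\quad x_0=\gamma_1,\quad\Omega=B(x_0,8L),\quad m(\Omega)=1,
$$
where $\gamma\in\Gamma$ is the given geodesic. These rescalings preserve $\delta$ and $t\underline D\mathcal W$. In this section, $c,C>0$ depend only on $N,q,L$. By (F1), a ball centered in $\Omega$ whose radius is bounded below in terms of these parameters has measure at least $c$.

**Proposition 5.1.** Suppose $\rho_1>0$ a.e. on $\Omega$, and put $\varepsilon_0=\int_\Omega f\,dm$. There is $o\in e_0\Gamma\cap B(x_0,3)$ such that, with
$$
v=\phi_0(o)+d_o^q/q-\phi\ge0,\qquad Z=d_o\nabla d_o-V,\qquad\mathcal R=\{1/L\le d_o\le L\},
$$
we have
$$
\int_{\mathcal R}(v+|Z|)\,dm+\Theta_o(1/L)-\Theta_o(L)\le C\varepsilon_0.
$$
If $\varepsilon_0=0$, one can take $o=\gamma_0$.

*Proof.* Replace $f$ by $f1_\Omega$, and fix $\varepsilon>\varepsilon_0$. By Lemma 4.1, every point of $\Omega$ is the time-one position of a geodesic in $\Gamma$ of speed at most $C$. So $|\nabla\phi|\le C$ on $\Omega$. The same lemma gives $r_0=r_0(q,L)\in(0,1)$ such that this speed lies in $[1/2,2]$ at all points of $B(x_0,r_0)$.

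**Step 1: linearization.** For the moment let $o\in B(x_0,3)$ be arbitrary. Put $u=d_o^q/q$ and $P(\xi)=|\xi|^{p-2}\xi$. Then $P(\nabla u)=d_o\nabla d_o$, so
$$
Z=\mathbb A\nabla(u-\phi),\qquad\mathbb A=\int_0^1DP\big((1-s)\nabla\phi+s\nabla u\big)\,ds.
$$
The symmetric matrix $DP(\xi)$ has eigenvalues $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. Since $p>1$, the integral $\int_0^1|(1-s)\xi+s\xi'|^{p-2}ds$ is comparable to $(|\xi|+|\xi'|)^{p-2}$. Thus
$$
c\,\omega\le\mathbb A\le C\omega,\qquad\omega=\big(d_o^{q-1}+|\nabla\phi|\big)^{p-2}.
$$
In particular, $\Lambda^{-1}\le\mathbb A\le\Lambda$ on $\Omega\setminus B(o,1/(2L))$, where $\Lambda=\Lambda(q,L)$ is independent of $o$. Considering $p\le2$ and $p>2$ separately also gives
$$
\omega^{-1}\le C(1+d_o^{q-2})\quad\text{on }\Omega.\tag{5.1}
$$

By (F3) and Lemma 4.2, every Lipschitz $\eta\ge0$ compactly supported in $\Omega$ satisfies
$$
0\le\int\big(N\eta+\langle d_o\nabla d_o,\nabla\eta\rangle\big)\,dm\le\int\big(f\eta+\langle Z,\nabla\eta\rangle\big)\,dm.\tag{5.2}
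$$

**Step 2: choice of the vertex.** Define $If$ using this $\Lambda$ and $r=1/(4L)$. By (4.2), there is $x_1\in B(x_0,r_0)$ with $If(x_1)\le C\varepsilon_0$. If $\varepsilon_0=0$, take $x_1=x_0$. Let $o$ be the initial point of the geodesic in $\Gamma$ that passes through $x_1$ at time one.

Then $b:=d(o,x_1)\in[1/2,2]$, so $o\in B(x_0,3)$ and $x_1\in\mathcal R$. By (2.2), $v\ge0$ and $v(x_1)=0$. By (5.2), Lemma 4.3 applies to $v$ on every ball of radius $r$ whose center is within distance $r$ of $\mathcal R$. In particular,
$$
(v)_{B(x_1,\theta r)}\le C\varepsilon.\tag{5.3}
$$

For $s\le1/4$, we have $B(o,s)\subset B(x_1,b+s)\setminus B(x_1,b-s)$. Monotonicity of $\Theta_{x_1}$ therefore gives $m(B(o,s))\le Cs$. Since $q-2>-1$, (5.1) yields
$$
\int_\Omega\omega^{-1}\,dm\le C.\tag{5.4}
$$

**Step 3: propagation across the vertex.** The annulus $\mathcal R$ need not be connected, and $\mathbb A$ may degenerate at $o$. Moser's logarithmic estimate deals with both difficulties.

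Let $w=v+\varepsilon$ and $0<\beta\le1$. Let $0\le\eta\le1$ be Lipschitz, compactly supported in $\Omega$, and constant near $o$. Test (5.2) with $\eta^2w^{-\beta}$ and use Young's inequality. This gives
$$
\int\eta^2w^{-1-\beta}\langle\mathbb A\nabla w,\nabla w\rangle\,dm
\le C_\beta\Big(\int w^{1-\beta}\langle\mathbb A\nabla\eta,\nabla\eta\rangle\,dm+\varepsilon^{1-\beta}\Big).\tag{5.5}
$$
The absorbed term is finite because $\langle\mathbb A\nabla w,\nabla w\rangle=\langle Z,\nabla v\rangle$ is bounded on $\Omega$.

Take $\beta=1$, with $\eta$ a radial cutoff equal to $1$ on $B(o,4L)$ and $0$ outside $B(o,5L)$. For $g=\log(w/\varepsilon)\ge0$, we obtain
$$
\int_{B(o,4L)}\omega|\nabla g|^2\,dm\le C.
$$
By (5.4) and Cauchy–Schwarz, $\int_{B(o,4L)}|\nabla g|\,dm\le C$. The Poincaré inequality then gives
$$
\int_{B(o,2L)}|g-(g)_{B(o,2L)}|\,dm\le C.
$$
Since $g\le v/\varepsilon$, (5.3) bounds the mean of $g$ on $B(x_1,\theta r)$, a ball of measure at least $c$. Consequently,
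$$
\int_{B(o,2L)}g\,dm\le C.\tag{5.6}
$$

**Step 4: linear estimates on the annulus.** Let $x\in\mathcal R$. By (4.2) and (5.6), some $x'\in B(x,\theta r/2)$ satisfies $g(x')+If(x')/\varepsilon\le C$. Thus $v(x')+If(x')\le C\varepsilon$. Lemma 4.3 at $x'$ gives
$$
\int_{B(x,\theta r/2)}w\,dm\le C\varepsilon.\tag{5.7}
$$

Choose $\beta\in(0,1)$ with $(1+\beta)/(1-\beta)=\kappa$. Let $\eta$ be a cutoff equal to $1$ on $B'=B(x,\theta r/4)$ and supported in $B(x,\theta r/2)$. By (5.5), (5.7) and Hölder's inequality,
$$
\int\eta^2w^{-1-\beta}|\nabla w|^2\,dm\le C\varepsilon^{1-\beta}.
$$
The Sobolev inequality for $\eta w^{(1-\beta)/2}$ now gives $\int_{B'}w^{1+\beta}\,dm\le C\varepsilon^{1+\beta}$. By Cauchy–Schwarz, $\int_{B'}|\nabla w|\,dm\le C\varepsilon$.

By doubling, at most $C$ such balls cover $\mathcal R$. Since $|Z|\le\Lambda|\nabla w|$ on $\mathcal R$,
$$
\int_{\mathcal R}(v+|Z|)\,dm\le C\varepsilon.\tag{5.8}
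$$

**Step 5: volume ratios.** In (5.2), take
$$
\eta=\big(\max\{d_o,1/L\}^{-N}-L^{-N}\big)_+.
$$
Since $|\nabla d_o|=1$ a.e., the middle term of (5.2) equals $N(\Theta_o(1/L)-\Theta_o(L))$. The last term is at most $C\varepsilon$ by (5.8). The point $o$ does not depend on $\varepsilon$, so we may let $\varepsilon\downarrow\varepsilon_0$. ∎

**Proof of Theorem B.** By (3.5) and the density bound, $\varepsilon_0\le L\delta(1)$. Also $\Theta_o(1/L)\ge c$. Proposition 5.1 and (1.1) give the estimate. Optimality is proved in Section 7. ∎

**Proof of the equivalences in Theorem A.** The implication $1\Rightarrow2$ follows from (1.1). Under condition 3, $E(s)=E(t)-N\log(s/t)$, so $\mathcal W$ is constant. Thus $3\Rightarrow1$.

Assume condition 2. By (3.5), $f_t=0$ $m$-a.e. Since $f_t=N$ on almost every constant geodesic, $\pi$-almost every geodesic is nonconstant.

Take any nonconstant $\gamma\in\Gamma$ and put $o=\gamma_0$. Apply Proposition 5.1 with $\varepsilon_0=0$ for all large $L$. It shows that $\Theta_o$ is constant and, by continuity, that
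$$
\phi_t=\phi_0(o)+c_t(o,\cdot)\quad\text{on }X.
$$
Hence $o$ is the unique minimum point of $\phi_t$, and does not depend on $\gamma$. So $\mu_0$ is the Dirac mass at $o$. By (F5), $X$ is an $N$-cone with vertex $o$. Geodesics from the vertex are radial, which gives condition 3.

On an $N$-manifold with its volume measure, the constant $\Theta_o$ must be the Euclidean one. The equality case of Bishop's theorem then gives $X=\mathbb R^N$. ∎

## 6. Proof of Theorem C

We combine the Jacobi field method of [CMS] with a form of Mather's Lipschitz estimate (compare [Vi, Chapter 8]). From the earlier sections we use only the facts about potentials in Section 2, which need no curvature bound.

**Regularity.** Fix compact sets $G\subset\Gamma\cap\{\ell>0\}$ and $[t_1,t_2]\subset(0,T)$. For small $\tau>0$, (2.1) shows that $\phi_t$ is touched at $\gamma_t$, from above and below respectively, by
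$$
\phi_{t-\tau}(\gamma_{t-\tau})+c_\tau(\gamma_{t-\tau},\cdot)
\quad\text{and}\quad
\phi_{t+\tau}(\gamma_{t+\tau})-c_\tau(\cdot,\gamma_{t+\tau}).
$$
For $\gamma\in G$ and $t\in[t_1,t_2]$, these functions have uniform $C^2$ bounds on balls of uniform radius about $\gamma_t$. Hence $V_t(\gamma_t)=\dot\gamma_t$. In charts, for $x\in e_tG$ and all nearby $y$,
$$
|\phi_t(y)-\phi_t(x)-d\phi_t(x)(y-x)|\le C|y-x|^2.
$$
Comparing the expansions at $x$ and $x'$ on a ball of radius $|x-x'|$ shows that $d\phi_t$ is Lipschitz on $e_tG$. By Whitney's extension theorem, $\phi_t$ agrees to first order on $e_tG$ with a $C^{1,1}$ function. Thus, a.e. on $e_tG$ and with approximate derivatives,
$$
\nabla V_t=|\nabla\phi_t|^{p-2}A\nabla^2\phi_t,\qquad
A=\mathrm{Id}+(p-2)\frac{\nabla\phi_t\otimes\nabla\phi_t}{|\nabla\phi_t|^2}.
$$
The matrix $S=|\nabla\phi_t|^{p-2}\nabla^2\phi_t-A^{-1}/t$ is symmetric, and $A$ is positive definite. Therefore
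$$
\operatorname{tr}[(\nabla V_t-\mathrm{Id}/t)^2]=\operatorname{tr}(ASAS)=|S|_A^2\ge0.
$$
This is the term in [LLW], where $a=A^{-1}$.

**The Jacobian equation.** Fix $s\in(t_1,t_2)$. For $t\in[t_1,t_2]$, the map
$$
e_t\circ e_s^{-1}=\exp((t-s)V_s):e_sG\to e_tG
$$
is bi-Lipschitz, since its inverse has the same form. At almost every point of $e_sG$, its approximate differential is, for all $t$, the Jacobi matrix $Y_t$ with $Y_s=\mathrm{Id}$ and $Y_s'=\nabla V_s$. The bi-Lipschitz property at density points makes every $Y_t$ invertible. For each $t$, the area formula and the chain rule give, $\pi$-a.e. on $G$,
$$
\rho_s(\gamma_s)=\rho_t(\gamma_t)\det Y_t,\qquad U_t:=Y_t'Y_t^{-1}=\nabla V_t(\gamma_t).
$$
By exhaustion, these identities hold on $\{\ell>0\}$ for each $t\in(0,T)$.

By injectivity of $e_t$, the restriction of $\mu_t$ to the points occupied by constant geodesics does not depend on $t$. On that set $V_t=0$ and $\nabla V_t=0$ a.e. So the identities also hold on $\{\ell=0\}$, with $Y_t=\mathrm{Id}$.

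**Integration.** Put
$$
F_\gamma(t)=t\big(\log\rho_s(\gamma_s)-\log\det Y_t+n\log t\big).
$$
This function is smooth in $t$. For each $t$ it is $\pi$-integrable, with integral $tH(t)$. The Jacobi equation gives
$$
(\log\det Y)'=\operatorname{tr}U,\qquad(\operatorname{tr}U)'=-\operatorname{tr}(U^2)-\mathrm{Ric}(\dot\gamma,\dot\gamma).
$$
Hence
$$
F_\gamma''(t)=t\big(\operatorname{tr}[(U_t-\mathrm{Id}/t)^2]+\mathrm{Ric}(\dot\gamma_t,\dot\gamma_t)\big).
$$
By hypothesis, the negative part of $F''$ is integrable on $[t_1,t_2]\times\Gamma$.

Let $\mathcal G$ be the positive Dirichlet Green function of $[t_1,t_2]$. Then
$$
\frac{t_2-t}{t_2-t_1}F_\gamma(t_1)+\frac{t-t_1}{t_2-t_1}F_\gamma(t_2)-F_\gamma(t)=\int_{t_1}^{t_2}\mathcal G(t,\tau)F_\gamma''(\tau)\,d\tau.
$$
Integrate against $\pi$. The left side has finite integral. Tonelli's theorem therefore shows that $\int F_\gamma''\,d\pi$ is locally integrable, and the identity shows that it is the distributional second derivative of $tH$. This is (1.2). ∎

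**Relation to classical solutions.** A classical solution of the geodesic equations in [LLW], consisting of measures in $\mathcal P_q(M)$ and having locally finite action, is a $W_q$-geodesic. Indeed, the superposition principle [AGS, Section 8.2] represents it by integral curves of $V$. The Hamilton–Jacobi equation and Young's inequality give (2.1), with equality along these curves. Thus Theorem C covers their formula.

## 7. Sharpness and Rényi entropies

**The exponent in Theorem B is optimal.** Let $N>2$, and let $X=[0,\infty)$ with $dm=(x+\varepsilon)^{N-1}dx$. This is an RCD(0,N) space, because the $(N-1)$-st root of the density is affine. Let $\mu_1$ be the normalized restriction of $m$ to $[0,8L+1]$. Let $\mu_s$ be its image under $x\mapsto sx$, for $0\le s\le2$.

The hypotheses of Theorem B hold with $t=R=1$, and necessarily $o=0$. Here $J_s$ is proportional to $s(sx+\varepsilon)^{N-1}$, so as $\varepsilon\downarrow0$,
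$$
\mathcal W'(1)=(N-1)\int\frac{\varepsilon^2}{(x+\varepsilon)^2}\,d\mu_1=O(\varepsilon^2).
$$
On the other hand, $\Theta_0(r)=1/N+\varepsilon/r+O(\varepsilon^2)$ for fixed $r$. Hence
$$
1-\frac{\Theta_0(L)}{\Theta_0(1/L)}=N(L-L^{-1})\,\varepsilon+O(\varepsilon^2).
$$
No power of $\mathcal W'(1)$ greater than $1/2$ can bound this quantity uniformly.

**The profile is arbitrary.** On $\mathbb R^n$, let $g$ be any smooth positive probability density with finite entropy and finite $q$-th moment. Then
$$
\rho_t(x)=t^{-n}g(x/t),\qquad\phi_t(x)=\frac{|x|^q}{qt^{q-1}}
$$
solves the geodesic equations, and $\mathcal W$ is constant. One can take $g$ to be a compactly supported perturbation of the model profile in [LLW], which leaves its behavior at infinity unchanged. So equality does not determine the density.

**Full support does not imply rigidity.** Let $X=\mathbb R/\mathbb Z$ and $N=T=1$. Let $\sigma$ be an odd increasing homeomorphism of $[-\frac12,\frac12]$ with $\sigma'=0$ a.e. Put
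$$
F_t(x)=(1-t)\sigma(x)+tx,\qquad\mu_t=(F_t)_\#dx.
$$
The 1-Lipschitz folding map $x\mapsto|x|$ sends this transport to a monotone transport on $[0,\frac12]$ with the same cost. Hence $(\mu_t)$ is a $W_q$-geodesic for every $q$.

Since $F_t'=t$ a.e., the area formula gives $\rho_t=1/t$ $\mu_t$-a.e. So $\mathcal W\equiv0$. Every $\mu_t$ has full support and $\mu_1$ is uniform, but the circle is not a cone. Thus neither full support nor positivity at the endpoint can replace the hypothesis in Theorem A. For $q=2$, products give such examples on flat tori of every dimension.

**Rényi entropies.** Let $\alpha\ge1-1/N$, with $\alpha>0$ and $\alpha\ne1$. Replace the finite-entropy assumption by $\int\rho_t^\alpha\,dm<\infty$, and replace $E$ by
$$
E_\alpha=\frac1{\alpha-1}\log\int\rho_t^\alpha\,dm.
$$
Then Theorem A holds unchanged. Theorem B holds with the lower bound imposed on $\hat\rho_t=\rho_t^\alpha/\int\rho_t^\alpha\,dm$; we make no optimality claim in this case.

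Indeed, $e^{-E_\alpha/N}$ is the power mean of order $N(1-\alpha)\le1$ of the concave functions $J^{1/N}$. It is therefore concave, and the proof of (1.1) applies. Differentiating $\int\rho_t^\alpha\,dm=\int J_t^{1-\alpha}\,d\pi$ replaces (3.5) by $\delta(t)=\int f_t\hat\rho_t\,dm$. Propositions 3.1 and 5.1 do not involve the entropy, so the remaining arguments are the same.
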